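\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}

\title[Amenability and extension from $L_p$-subspaces]
{Amenability and the Extension of Isometric Representations
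from Subspaces of $L_p$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
When $p\notin\{4,6,8,\ldots\}$, Hardin's theorem allows one to extend
any isometric group representation on a separable subspace of $L_p$ to
an $L_p$-space.  We determine what happens at the excluded exponents:
a discrete group has this extension property if and only if it is
amenable.  In fact, every nonamenable group has an isometric
representation on a subspace of an $L_p$-space which is not even
isomorphic to a subquotient of an isometric representation on an
$L_p$-space.  For representations on subquotients of $L_p$-spaces, the
corresponding characterization holds whenever $p\ge4$ or $1<p\le4/3$.
\end{abstract}

\maketitle

\section{Introduction and main results}

An isometric representation of a group on an $L_p$-space, $p\ne2$, is
governed by an action on the underlying measure algebra
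\cite{Lamperti}.  A closed subspace of an $L_p$-space carries no such
structure, and the standard way to study a representation on it is to
extend the representation to an $L_p$-space.  Subspaces and
subquotients of $L_p$-spaces occur as representation spaces in
rigidity theory \cite{BFGM} and in abstract harmonic analysis
\cite{GT,Runde}.

In this paper groups are discrete, $1<p<\infty$, and the scalars may
be real or complex.  A \emph{representation} is a homomorphism into
the group of surjective linear isometries of a Banach space.  It is an
\emph{$L_p$-representation} if the space is $L_p(\mu)$ for some measure
$\mu$.  A \emph{subquotient} of a representation on $Y$ is the induced
representation on $Y_1/Y_0$, where $Y_0\subseteq Y_1\subseteq Y$ are
closed invariant subspaces.  Two representations are \emph{isomorphic}
if they are intertwined by a bounded invertible operator.  As usual,
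$SL_p$ denotes the class of closed subspaces of $L_p$-spaces, and
$QSL_p$ the class of their quotients, both up to isometry.

For $p\notin\{4,6,8,\ldots\}$, it follows from a theorem of Hardin
\cite{Hardin} that every representation on a separable $SL_p$-space is
a subrepresentation of an $L_p$-representation.  Bader, Furman,
Gelander and Monod used this in their work on property~$(T)$
\cite[Theorem~2.18 and Corollary~2.20]{BFGM}.  Gardella and Thiel
\cite{GT} used it to show that the universal group algebras
$F^p_{\mathrm S}(G)$ and $F^p(G)$, defined by representations on
$SL_p$-spaces and on $L_p$-spaces, coincide for these exponents.  They
also proved that, for amenable $G$ and every $p$, both algebras agree
with Runde's algebra $F^p_{\mathrm{QS}}(G)$, which is defined by
representations on $QSL_p$-spaces \cite{Runde}.

These results leave two cases open for nonamenable groups: subspaces
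at the even exponents, and subquotients at all exponents $p\ne2$.
Hardin's theorem itself is known to fail at $p=4,6,\ldots$; see
\cite{Rudin,Lusky}.  The classical examples, however, concern a fixed
embedding into $L_p$.  They do not prevent a representation from
extending after the space has been embedded in a different way.

We settle the first case completely, and the second for $p\ge4$ and
$p\le4/3$.  The obstruction is quantitative.  If $a$ is a finite
$I\times J$ matrix over the group algebra of $G$ and $\pi$ is a
representation on $X$, let $\|\pi(a)\|_p$ be the norm of
\[
 \pi(a):\ell_p^J(X)\longrightarrow\ell_p^I(X).
\]
We write $\|a\|_{L_p}$, $\|a\|_{SL_p}$ and $\|a\|_{QSL_p}$ for the
supremum of $\|\pi(a)\|_p$ over all representations on spaces of the
indicated class.

\begin{theorem}\label{thm:main}
Let $G$ be a nonamenable group, let $4\le p<\infty$, and put
$m=\lfloor p/2\rfloor$ and $q=p/m$.  For every integer $L\ge2$ there
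are a probability measure $\PP$, a set $\Gamma$, a representation
$\pi$ of $G$ on a closed subspace
$X\subseteq L_p(\PP;\ell_q(\Gamma))$, and a finite matrix $a$ over
$\R G$ such that
\begin{equation}\label{eq:main}
 \|\pi(a)\|_p\ge L^{m/p}\ge L^{2/p},
 \qquad
 \|a\|_{L_p}\le2\sqrt p\,L^{1/p}.
\end{equation}
The space $X$ has a $1$-unconditional basis which is freely permuted
by $G$, and it is separable if $G$ is countable.
\end{theorem}

When $p$ is even we have $q=2$, so that $X$ is an $SL_p$-space.  This
gives the following characterization of amenability.

\begin{corollary}\label{cor:subspace}
Let $p\in\{4,6,8,\ldots\}$.  For a group $G$, the following are
equivalent.
\begin{enumerate}
\item $G$ is amenable.
\item Every representation of $G$ on an $SL_p$-space embeds
isometrically and equivariantly into an $L_p$-representation.
\item Every representation of $G$ on an $SL_p$-space is isomorphic to
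a subquotient of an $L_p$-representation.
\item There is $C<\infty$ such that $\|a\|_{SL_p}\le C\|a\|_{L_p}$ for
every finite matrix $a$ over the group algebra of $G$.
\end{enumerate}
\end{corollary}

For subquotients no arithmetic condition on the exponent is needed.

\begin{corollary}\label{cor:subquotient}
Let $4\le p<\infty$ or $1<p\le4/3$.  For a group $G$, the following
are equivalent.
\begin{enumerate}
\item $G$ is amenable.
\item Every representation of $G$ on a $QSL_p$-space is isometrically
isomorphic to a subquotient of an $L_p$-representation.
\item Every representation of $G$ on a $QSL_p$-space is isomorphic to
a subquotient of an $L_p$-representation.
\item There is $C<\infty$ such that $\|a\|_{QSL_p}\le C\|a\|_{L_p}$
for every finite matrix $a$ over the group algebra of $G$.
\end{enumerate}
\end{corollary}

In the language of $p$-operator spaces \cite{Daws}, condition (4) says
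that the canonical map from $F^p_{\mathrm S}(G)$, respectively
$F^p_{\mathrm{QS}}(G)$, to $F^p(G)$ is a $p$-complete isomorphism.
Our proof uses matrices of unbounded size, and we make no claim about
condition (4) for $1\times1$ matrices alone.  Nor does it decide
Corollary~\ref{cor:subquotient} when $4/3<p<4$ and $p\ne2$.

The construction rests on a simple observation.  Since $p/q=m$ is an
integer, the expression
$\E(\sum_i|c_i|^q\mathbf 1_{E_i})^{p/q}$ depends only on the
probabilities of $m$-fold intersections of the events $E_i$.  It can
therefore define a $G$-invariant norm even when the joint law of the
events is not invariant.  A nonamenable group has a Cayley graph whose
edges can be oriented so that only a small fraction of them leave any
given vertex.  No invariant random orientation has this property.  We
encode such an orientation in the constant terms of random
polynomials over a finite field.  The restrictions of the polynomials
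to any $m$ axis-parallel lines missing the origin have an invariant
law, and this produces the representation $\pi$.  On the other hand,
a bounded number of mutually consistent restrictions recover the
orientation.  An $L_p$-representation approximating $\pi$ would supply
such restrictions in an invariant way, which is impossible.

The encoding comes from cryptography.  It combines Shamir's secret
sharing \cite{Shamir}, in the two-variable form of Ben-Or, Goldwasser
and Wigderson \cite{BGW}, with the idea of Ishai, Kushilevitz,
Ostrovsky and Sahai \cite{IKOS} of certifying a hidden witness through
consistent partial views.  Comparisons of rows with columns and
polynomial certificates of vanishing are standard in the theory of
probabilistically checkable proofs \cite{PS,BS}.  Orientations with
small out-degree also underlie the nonunitarizable representations of
free groups in \cite{BF}.

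Section~\ref{sec:preliminaries} collects the facts about
representations that we need and develops the encoding.
Theorem~\ref{thm:main} and its corollaries are proved in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:preliminaries}

We begin with three general lemmas on representations.  We then
construct the orientation, encode it by random polynomials, and prove
an inequality which bounds the agreement between rows and columns.

\subsection{Representations on subspaces and subquotients}

We use two classical facts.  First, an ultrapower of an $L_p$-space is
an $L_p$-space \cite{Heinrich}.  Second, independent Gaussian
variables embed $\ell_2(\Gamma)$ isometrically into an $L_p$-space for
every $p$, and independent stable variables embed $\ell_t(\Gamma)$
isometrically into an $L_s$-space when $1<s<t\le2$.  In the complex
case the variables are taken to be rotation invariant.  By Fubini's
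theorem and duality, it follows that, for a probability measure $\PP$,
\begin{equation}\label{eq:classes}
 L_p(\PP;\ell_2(\Gamma))\in SL_p,
 \qquad
 L_p(\PP;\ell_q(\Gamma))\in QSL_p
 \quad(2\le q<p).
\end{equation}

\begin{lemma}\label{lem:subquotient}
Suppose that $T$ is an isomorphism of a representation $\pi$ onto a
subquotient of an $L_p$-representation.  Then
\[
 \|\pi(a)\|_p\le\|T\|\,\|T^{-1}\|\,\|a\|_{L_p}
\]
for every finite matrix $a$ over the group algebra.
\end{lemma}

\begin{proof}
For $Y_0\subseteq Y_1$ and a finite set $J$, we have
$\ell_p^J(Y_1/Y_0)=\ell_p^J(Y_1)/\ell_p^J(Y_0)$ isometrically.  Hence
passing to a subquotient does not increase the norm of $a$.
Conjugation by $T$, applied in each coordinate, increases it by a
factor of at most $\|T\|\,\|T^{-1}\|$.
\end{proof}

The amenable case of the corollaries is the usual transference
argument; compare \cite{CW,GT}.

\begin{lemma}\label{lem:amenable}
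Let $G$ be amenable, and let $\pi$ be a representation of $G$ on
$X=E/N$, where $N\subseteq E\subseteq L_p(\mu)$ are closed subspaces.
Then $\pi$ is isometrically isomorphic to a subquotient of an
$L_p$-representation.  If $N=\{0\}$, it is isometrically isomorphic to
a subrepresentation of an $L_p$-representation.
\end{lemma}

\begin{proof}
Let $(K_i)$ be a left F\o lner net, and let $\mathfrak U$ be an
ultrafilter containing all tails of its index set.  Let $\lambda$
denote left translation on $\ell_p(G;X)$, and define isometries
$J_i:X\to\ell_p(G;X)$ by
\[
 (J_ix)(g)=|K_i|^{-1/p}\,\mathbf 1_{K_i}(g)\,\pi(g^{-1})x.
\]
For $h\in G$ and $x\in X$,
\[
 \|\lambda(h)J_ix-J_i\pi(h)x\|^p
 =\frac{|hK_i\mathbin\triangle K_i|}{|K_i|}\,\|x\|^p\longrightarrow0.
\]
Thus $(J_i)$ defines an equivariant isometric embedding of $X$ into
\[
 \ell_p(G;X)_{\mathfrak U}
 =\ell_p(G;E)_{\mathfrak U}\big/\ell_p(G;N)_{\mathfrak U}.
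\]
Both spaces on the right are translation-invariant closed subspaces of
the $L_p$-space $\ell_p(G;L_p(\mu))_{\mathfrak U}$.  Both assertions
follow.
\end{proof}

The next lemma contains the only property of $L_p$-representations
that enters our estimates.

\begin{lemma}\label{lem:lamperti}
Let $p\ne2$, let $T$ be a linear isometry of $L_p(\mu)$, and let
$\Lambda:\R_+^N\to\R$ be continuous and positively homogeneous of
degree $p$.  Then, for all $f_1,\ldots,f_N\in L_p(\mu)$,
\[
 \int\Lambda(|Tf_1|,\ldots,|Tf_N|)\,d\mu
 =\int\Lambda(|f_1|,\ldots,|f_N|)\,d\mu.
\]
\end{lemma}

\begin{proof}
We have $|\Lambda(t)|\le C\sum_it_i^p$ for some $C$.  By dominated
convergence along subsequences, both sides depend continuously on
$(f_1,\ldots,f_N)\in L_p(\mu)^N$.  We may therefore assume that
$f_i=\sum_jc_{ij}\mathbf 1_{E_j}$, with finitely many disjoint sets
$E_j$ of finite measure.  Since $p\ne2$, the isometry $T$ preserves
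disjointness of supports \cite{Lamperti}.  Hence
$|Tf_i|=\sum_j|c_{ij}|\,|T\mathbf 1_{E_j}|$, and both integrals equal
$\sum_j\Lambda(|c_{1j}|,\ldots,|c_{Nj}|)\,\mu(E_j)$.
\end{proof}

\subsection{Orientations with small out-degree}

Nonamenability is used only in the following lemma.  The set $c(g)$
should be thought of as the set of edges leaving $g$.

\begin{lemma}\label{lem:orientation}
Let $G$ be nonamenable and let $0<\delta<1$.  There is a finitely
supported probability measure $\alpha$ on $G$ with the following
property.  Let $\nu$ be the law of $s_1^{-1}s_2$, where $s_1,s_2$ are
independent with law $\alpha$, and put
\[
 S=\supp\nu,
 \qquad
 \cW=\{w\subseteq S:\nu(w)\le\delta\}.
\]
Then there is a map $c:G\to\cW$ such that
\begin{equation}\label{eq:orientation}
 s\in c(g)\quad\text{or}\quad s^{-1}\in c(gs)
 \qquad(g\in G,\ s\in S).
\end{equation}
\end{lemma}

\begin{proof}
Apply Kesten's criterion \cite{Kesten} to a finitely generated
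nonamenable subgroup of $G$.  It gives a finitely supported symmetric
probability measure whose convolution operator on $\ell_2(G)$ has norm
less than $1$.  If $\alpha$ is a sufficiently high convolution power
of this measure, then right convolution by $\nu=\alpha*\alpha$ has
norm at most $\delta$.  Testing on the indicator of a finite nonempty
set $K\subseteq G$, we obtain
\[
 \sum_{g\in K}\nu\{s\in S:gs\in K\}\le\delta|K|.
\]
Hence there is $g_0\in K$ for which
$c(g_0):=\{s\in S:g_0s\in K\}$ belongs to $\cW$.  With this choice,
\eqref{eq:orientation} holds whenever $g,gs\in K$ and one of these two
points is $g_0$, regardless of the other values of $c$.

Removing $g_0$ and arguing by induction on $|K|$, we find a map
$c:G\to\cW$ which satisfies \eqref{eq:orientation} whenever
$g,gs\in K$.  Compactness of $\cW^G$ completes the proof.
\end{proof}

Notice that $\nu$ is symmetric and that $S$ contains the identity
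element $e$.

\subsection{Encoding by random polynomials}

In the rest of this section, $G$ is nonamenable, $m\ge2$ is an
integer, and $0<\delta<1$.  We take $\alpha,\nu,S,\cW$ and $c$ from
Lemma~\ref{lem:orientation}.  We also choose a finite field $\F$ so
that, with $\F^\times=\F\setminus\{0\}$,
\begin{equation}\label{eq:parameters}
 r:=2m+2,
 \qquad
 n:=|\F^\times|\ge r^2/\delta.
\end{equation}
Let $\F_d[\sx,\sy]$ be the space of polynomials over $\F$ of degree at
most $d$ in each of the two variables.

Let $\cQ$ be the following finite set of polynomials in variables
$Z_{s,w}$, where $s\in S$ and $w\in\cW$:
\begin{equation}\label{eq:equations}
 \sum_{w\in\cW}Z_{e,w}-1,
 \qquad\quad
 Z_{e,w}Z_{s,w'}
 \quad(s\in S,\ w,w'\in\cW,\ s\notin w,\ s^{-1}\notin w').
\end{equation}
For a family $z=(z_{g,w})$ indexed by $G\times\cW$, write $Q_g(z)$ for
the result of substituting $z_{gs,w}$ for $Z_{s,w}$ in $Q$.  We call
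$z\in\F^{G\times\cW}$ a \emph{solution} if $Q_g(z)=0$ for all $g\in G$
and $Q\in\cQ$.  Left translates of solutions are solutions.  By
\eqref{eq:orientation}, one solution is obtained by setting
$z_{g,w}=1$ if $w=c(g)$ and $z_{g,w}=0$ otherwise.

A solution $z$ determines a random family of polynomials in two steps.
First choose, independently and uniformly,
\[
 P_{g,w}\in\F_m[\sx,\sy]
 \quad\text{subject to}\quad
 P_{g,w}(0,0)=z_{g,w}.
\]
Given $P=(P_{g,w})$, choose for all $g\in G$ and $Q\in\cQ$,
independently and uniformly, a pair
$(A_{g,Q},B_{g,Q})\in\F_{2m}[\sx,\sy]^2$ subject to
\begin{equation}\label{eq:certificate}
 Q_g(P)=\sx A_{g,Q}+\sy B_{g,Q}.
\end{equation}
Such pairs exist, because $Q_g(P)$ lies in $\F_{2m}[\sx,\sy]$ and has
constant term $Q_g(z)=0$.  We collect the polynomials attached to $g$
in the finite tuple
\[
 \Psi_g=\bigl((P_{g,w})_{w\in\cW},\,(A_{g,Q},B_{g,Q})_{Q\in\cQ}\bigr).
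\]

\begin{lemma}\label{lem:privacy}
Let $x_1,\ldots,x_m,y_1,\ldots,y_m\in\F^\times$, and put
\[
 \Delta=\prod_{i=1}^m(1-\sx/x_i)(1-\sy/y_i).
\]
The law of $(\Psi_g\bmod\Delta)_{g\in G}$ does not depend on the
solution $z$.  Consequently, this law is invariant under left
translation by $G$.
\end{lemma}

\begin{proof}
Let $z,z'$ be solutions, and let $(P,A,B)$ be constructed from $z$.
Since $\Delta\in\F_m[\sx,\sy]$ and $\Delta(0,0)=1$, the family
\[
 P'_{g,w}=P_{g,w}+(z'_{g,w}-z_{g,w})\Delta
\]
has the law prescribed for $z'$.  Every $Q\in\cQ$ has degree at most
two, so
\[
 Q_g(P')-Q_g(P)=\Delta H_{g,Q}
 \qquad\text{with }H_{g,Q}\in\F_m[\sx,\sy].
\]
Evaluation at the origin gives $H_{g,Q}(0,0)=0$.  By a fixed rule,
write $H_{g,Q}=\sx H^1_{g,Q}+\sy H^2_{g,Q}$ with
$H^1_{g,Q},H^2_{g,Q}\in\F_m[\sx,\sy]$, and set
\[
 A'_{g,Q}=A_{g,Q}+\Delta H^1_{g,Q},
 \qquad
 B'_{g,Q}=B_{g,Q}+\Delta H^2_{g,Q}.
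\]
For fixed $P$, this is a translation of $\F_{2m}[\sx,\sy]^2$.  It maps
the pairs satisfying \eqref{eq:certificate} for $P$ bijectively onto
those satisfying it for $P'$.  Thus $(P',A',B')$ has the law
prescribed for $z'$, and it is congruent to $(P,A,B)$ modulo $\Delta$.

For the last assertion, observe that $(\Psi_{hg})_{g\in G}$ has the
law prescribed for the solution $(z_{hg,w})_{g,w}$.
\end{proof}

\subsection{Agreement between rows and columns}

From now on a solution $z$ is fixed.  A \emph{row} is a pair $(y,R)$,
where $y\in\F^\times$ and $R$ is a value taken with positive
probability by $(\Psi_s(\sx,y))_{s\in S}$.  Thus $R$ assigns to each
$s\in S$ a tuple of polynomials in $\sx$, and we denote by $R(s;x)$
the value of this tuple at $x\in\F$.  Similarly, a \emph{column} is a
pair $(x,C)$, where $x\in\F^\times$ and $C$ is a value taken with
positive probability by $(\Psi_s(x,\sy))_{s\in S}$.  Let $\cR$ and
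$\cC$ be the finite sets of rows and columns.  For $s\in S$, write
\begin{equation}\label{eq:agree}
 (y,R)\sim_s(x,C)
 \quad\Longleftrightarrow\quad
 R(e;x)=C(s^{-1};y)\ \text{ and }\ R(s;x)=C(e;y).
\end{equation}
This says that a row based at $g$ and a column based at $gs$ report
the same values for $\Psi_g$ and $\Psi_{gs}$ at the point $(x,y)$.

\begin{lemma}\label{lem:decoding}
There are maps $D:\cR^r\to\cW$ and $D':\cC^r\to\cW$ with the following
property.  Let $s\in S$, let $(y_j,R_j)_{j\le r}$ be rows with
distinct $y_j$, and let $(x_i,C_i)_{i\le r}$ be columns with distinct
$x_i$.  If $(y_j,R_j)\sim_s(x_i,C_i)$ for all $i$ and $j$, then
\[
 s\in D\bigl((y_j,R_j)_j\bigr)
 \qquad\text{or}\qquad
 s^{-1}\in D'\bigl((x_i,C_i)_i\bigr).
\]
\end{lemma}

\begin{proof}
Fix an ordering of $\cW$.  Given rows with distinct $y_j$ and
$w\in\cW$, consider the polynomial of degree less than $r$ whose value
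at $y_j$ is the $P_w$-entry of $R_j(e;0)$.  Let $\zeta_w$ be its value
at $0$, and let $D$ be the first $w$ with $\zeta_w\ne0$.  If there is
no such $w$, or if the $y_j$ are not distinct, put $D=\varnothing$.
Define $\zeta'_w$ and $D'$ in the same way from the tuples $C_i(e;0)$.

Now assume the hypotheses of the lemma.  Interpolation on the grid
$\{(x_i,y_j)\}$ gives unique tuples $H,H'$ of polynomials in
$\F_{r-1}[\sx,\sy]$ such that
\[
 H(x_i,y_j)=R_j(e;x_i)=C_i(s^{-1};y_j),
 \qquad
 H'(x_i,y_j)=R_j(s;x_i)=C_i(e;y_j).
\]
Polynomials of degree less than $r$ which agree at $r$ points are
equal.  Hence $H(\sx,y_j)=R_j(e;\sx)$ and
$H(x_i,\sy)=C_i(s^{-1};\sy)$, and likewise for $H'$.

Consider a $P$-entry of $H$.  For $k>m$, its coefficient of $\sx^k$ is
a polynomial in $\sy$ of degree less than $r$ which vanishes at every
$y_j$.  This coefficient is therefore zero.  The columns give the same
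bound on the degree in $\sy$.  In this way we see that the $P$-entries
of $H$ and $H'$ lie in $\F_m[\sx,\sy]$, and that their $A$- and
$B$-entries lie in $\F_{2m}[\sx,\sy]$.  Denote the entries of $H$ by
$P_w,A_Q,B_Q$, and those of $H'$ by $P'_w,A'_Q,B'_Q$.  By the
definition of $\zeta$ and $\zeta'$,
\[
 P_w(0,0)=\zeta_w,
 \qquad
 P'_w(0,0)=\zeta'_w.
\]

Every row and every column satisfies the restriction of
\eqref{eq:certificate}, with $g=e$, to its line.  Let $Q$ be the first
polynomial in \eqref{eq:equations}.  Using the rows for $H$ and the
columns for $H'$, we find that the identities
\[
 \sum_wP_w-1=\sx A_Q+\sy B_Q,
 \qquad
 \sum_wP'_w-1=\sx A'_Q+\sy B'_Q
\]
hold on the grid.  If $s\notin w$ and $s^{-1}\notin w'$, the rows also
show that
\[
 P_wP'_{w'}=\sx A_{Q'}+\sy B_{Q'},
 \qquad Q'=Z_{e,w}Z_{s,w'},
\]
holds on the grid.  All terms have degree at most $2m+1<r$ in each
variable, so these are identities of polynomials.

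Evaluate them at the origin.  The first two give
$\sum_w\zeta_w=\sum_w\zeta'_w=1$, and hence
$\zeta_D\zeta'_{D'}\ne0$.  The third gives $\zeta_w\zeta'_{w'}=0$
whenever $s\notin w$ and $s^{-1}\notin w'$.  It follows that $s\in D$
or $s^{-1}\in D'$.
\end{proof}

We next turn this into an inequality for arbitrary weights on rows and
columns.  For $\omega\in\R_+^{\cR}$, put
\[
 M(\omega)=\Biggl(\frac1n\sum_{y\in\F^\times}
 \Bigl(\sum_{R}\omega(y,R)\Bigr)^2\Biggr)^{1/2},
\]
and define $M(\omega')$ for $\omega'\in\R_+^{\cC}$ analogously.

\begin{lemma}\label{lem:agreement}
Put $\gamma=\delta^{1/r^2}$.  For each $s\in S$ there are continuous
functions $\Lambda_s:\R_+^{\cR}\to\R_+$ and
$\Lambda'_s:\R_+^{\cC}\to\R_+$, positively homogeneous of degree $2$,
such that, for all $\omega$ and $\omega'$,
\begin{equation}\label{eq:split}
 \frac1{n^2}\sum_{(y,R)\sim_s(x,C)}\omega(y,R)\,\omega'(x,C)
 \le\Lambda_s(\omega)+\Lambda'_s(\omega')
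\end{equation}
and
\begin{equation}\label{eq:mean}
 \sum_{s\in S}\nu(s)\Lambda_s(\omega)\le2\gamma M(\omega)^2,
 \qquad
 \sum_{s\in S}\nu(s)\Lambda'_s(\omega')\le2\gamma M(\omega')^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=1/r^2$, and suppose that $\omega,\omega'\ne0$.  Write
$M=M(\omega)$, $M'=M(\omega')$, and
\[
 t=\frac1n\sum_{\cR}\omega\le M,
 \qquad
 t'=\frac1n\sum_{\cC}\omega'\le M'.
\]
Choose $r$ rows with law $\omega/(nt)$ and $r$ columns with law
$\omega'/(nt')$, all independently.  Apply the maps of
Lemma~\ref{lem:decoding} to them, and set
\[
 \phi_s=\Pr(s\in D),
 \qquad
 \phi'_s=\Pr(s^{-1}\in D').
\]
Thus $\phi_s$ depends only on $\omega$, and $\phi'_s$ only on
$\omega'$.  Define
\[
 \Lambda_s(\omega)=M^2\Bigl(\frac{3\gamma}2+
 \frac{\phi_s^{2\theta}}{2\gamma}\Bigr),
 \qquad
 \Lambda'_s(\omega')=M'^2\Bigl(\frac{3\gamma}2+
 \frac{(\phi'_s)^{2\theta}}{2\gamma}\Bigr),
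\]
and $\Lambda_s(0)=\Lambda'_s(0)=0$.  Away from $0$, the functions
$\phi_s$ and $\phi'_s$ are bounded, continuous, and homogeneous of
degree $0$.  Hence $\Lambda_s$ and $\Lambda'_s$ are continuous and
homogeneous of degree $2$.

Since $D$ and $D'$ take values in $\cW$ and $\nu$ is symmetric,
\[
 \sum_s\nu(s)\phi_s\le\delta,
 \qquad
 \sum_s\nu(s)\phi'_s\le\delta.
\]
By Jensen's inequality, the $\nu$-averages of $\phi_s^{2\theta}$ and
$(\phi'_s)^{2\theta}$ are at most $\delta^{2\theta}=\gamma^2$.  This
proves \eqref{eq:mean}.

The left-hand side of \eqref{eq:split} equals $tt'\beta$, where
$\beta$ is the probability that one random row and one random column
are related by $\sim_s$.  By Jensen's inequality, one random column is
related to all $r$ rows with probability at least $\beta^r$.  A second
application shows that all $r^2$ pairs are related with probability at
least $\beta^{r^2}$.  Two independent rows have the same first
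coordinate with probability $M^2/(nt^2)$, and similarly for columns.
Lemma~\ref{lem:decoding} and \eqref{eq:parameters} therefore give
\[
 \beta^{r^2}\le\phi_s+\phi'_s
 +\delta\frac{M^2}{t^2}+\delta\frac{M'^2}{t'^2}.
\]
Raise this to the power $\theta$, using subadditivity, and note that
$t(M/t)^{2\theta}\le M$ and $t'(M'/t')^{2\theta}\le M'$.  We obtain
\[
 tt'\beta\le MM'\bigl(\phi_s^\theta+(\phi'_s)^\theta+2\gamma\bigr).
\]
Finally,
\[
 MM'\phi_s^\theta\le\frac{M^2\phi_s^{2\theta}}{2\gamma}
 +\frac{\gamma M'^2}2,
 \qquad
 MM'(\phi'_s)^\theta\le\frac{M'^2(\phi'_s)^{2\theta}}{2\gamma}
 +\frac{\gamma M^2}2,
\]
and $2\gamma MM'\le\gamma(M^2+M'^2)$.  Adding these three estimates
proves \eqref{eq:split}.  If $\omega=0$ or $\omega'=0$, then
\eqref{eq:split} is trivial.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

To prove the theorem we use one copy of the random polynomials for
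each pair among $L$ coordinates.  In the representation that we
construct, $L$ partial views always agree at their common point.  In
an $L_p$-representation, Lemma~\ref{lem:agreement} forces any two of
them to disagree most of the time.  The corollaries then follow by
taking direct sums and duals.

\subsection{The quantitative obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $G,p,m,q$ and $L$ as in the statement.  Then $m\ge2$, $q\ge2$, and
$p=mq$.  Put $r=2m+2$, and choose $\delta\in(0,1)$ so small that
$\gamma=\delta^{1/r^2}$ satisfies
\begin{equation}\label{eq:delta}
 2\gamma L^{p+1}\le1.
\end{equation}
We use the notation of Section~\ref{sec:preliminaries} for these
values of $m$ and $\delta$.

\smallskip
\emph{Step 1: the representation.}
Let $\Psi^{kl}$, $1\le k<l\le L$, be independent copies of
$(\Psi_g)_{g\in G}$, and let $\PP$ be their joint law.  For $g\in G$
and $x\in(\F^\times)^L$, put
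\[
 \Phi_g(x)=\bigl(\Psi^{kl}_g(x_k,x_l)\bigr)_{k<l}.
\]
These random variables take values in a fixed finite set $\cB$.  Let
\[
 v_k(x)=\{x'\in(\F^\times)^L:x'_j=x_j\text{ for all }j\ne k\}
\]
be the line through $x$ in direction $k$, and let $V$ be the set of
all such lines.  There are $n^{L-1}$ lines in each direction.  For
$g\in G$ and $v\in V$, define a random function
\[
 U_{g,v}:S\times v\longrightarrow\cB,
 \qquad
 U_{g,v}(s,x)=\Phi_{gs}(x).
\]

For all $v^1,\ldots,v^m\in V$ and $h,g_1,\ldots,g_m\in G$,
\begin{equation}\label{eq:invariant-law}
 (U_{hg_i,v^i})_{i\le m}
 \quad\text{and}\quad
 (U_{g_i,v^i})_{i\le m}
 \quad\text{have the same law}.
\end{equation}
Indeed, fix $k<l$.  On each line $v^i$, at least one of the
coordinates $x_k,x_l$ is constant.  Hence some polynomial $\Delta$ as
in Lemma~\ref{lem:privacy} vanishes at $(x_k,x_l)$ for every
$x\in v^1\cup\cdots\cup v^m$.  The $(k,l)$-components of both families
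in \eqref{eq:invariant-law} depend only on $\Psi^{kl}\bmod\Delta$, so
they have the same law by that lemma.  Components belonging to
different pairs $(k,l)$ are independent, and \eqref{eq:invariant-law}
follows.

Let $\cU_v$ be the finite set of values taken by $U_{g,v}$ with
positive probability.  By \eqref{eq:invariant-law}, it does not depend
on $g$.  The sets $\cU_v$ are pairwise disjoint, since their elements
have different domains; let $\cU$ be their union.  Put
$\Gamma=G\times V$, and let $(\mathbf e_{g,v})$ be the unit vector
basis of $\ell_q(\Gamma)$.  Define $X$ to be the closed linear span in
$L_p(\PP;\ell_q(\Gamma))$ of the nonzero vectors
\[
 f_{g,u}=\mathbf 1_{\{U_{g,v}=u\}}\,\mathbf e_{g,v}
 \qquad(g\in G,\ v\in V,\ u\in\cU_v).
\]
For finitely supported scalars $(c_{g,u})$,
\begin{equation}\label{eq:norm}
 \Bigl\|\sum_{g,u}c_{g,u}f_{g,u}\Bigr\|^p
 =\E\Bigl(\sum_{g,v}\sum_{u\in\cU_v}
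 |c_{g,u}|^q\,\mathbf 1_{\{U_{g,v}=u\}}\Bigr)^m.
\end{equation}
In particular, $(f_{g,u})$ is a $1$-unconditional basis of $X$.  After
expanding the $m$th power, the right-hand side involves $\PP$ only
through the probabilities
$\PP(U_{g_1,v^1}=u_1,\ldots,U_{g_m,v^m}=u_m)$.  Therefore, by
\eqref{eq:invariant-law}, the formula
\[
 \pi(h)f_{g,u}=f_{hg,u}
\]
defines a representation of $G$ on $X$.

\smallskip
\emph{Step 2: the matrix.}
It is convenient to equip the two finite index sets with strictly
positive weights.  Rescaling the rows and columns of the matrix
removes the weights and preserves its norm in every representation.

Give $\Sigma=\{-1,1\}^{\cU}$ and $J=V\times\Sigma$ the uniform
probability measures.  Let
\[
 \Theta=(\supp\alpha)^L\times(\F^\times)^L,
\]
with the product of $\alpha^{\otimes L}$ and the uniform probability
measure.  Let $I=\Theta\times\Sigma\times\cB^L$, where the last factor
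carries the counting measure.  For
$\vartheta=(s_1,\ldots,s_L,x)\in\Theta$, $b\in\cB^L$, and $k\le L$,
put
\[
 \cU_k(\vartheta,b)=
 \{u\in\cU_{v_k(x)}:u(s_k^{-1}s_j,x)=b_j\text{ for all }j\le L\}.
\]
This makes sense because $s_k^{-1}s_j\in S$.  As $b$ varies, these
sets partition $\cU_{v_k(x)}$.

Let $\sigma$ be any representation of $G$ on a Banach space $Y$.  For
$\xi:J\to Y$, set
\[
 \widehat\xi(u)=\E_{\varepsilon\in\Sigma}\,
 \varepsilon(u)\,\xi(v,\varepsilon)
 \qquad(v\in V,\ u\in\cU_v).
\]
We define the $I\times J$ matrix $a$ over $\R G$ by the formula
\begin{equation}\label{eq:matrix}
 \bigl(\sigma(a)\xi\bigr)(\vartheta,\varepsilon,b)
 =\sum_{k=1}^L\ \sum_{u\in\cU_k(\vartheta,b)}
 \varepsilon(u)\,\sigma(s_k)\widehat\xi(u).
\end{equation}
The lines $v_1(x),\ldots,v_L(x)$ are distinct, so no $u$ occurs twice
in this sum.

\smallskip
\emph{Step 3: the lower bound.}
Take $\sigma=\pi$ and
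$\xi(v,\varepsilon)=\sum_{u\in\cU_v}\varepsilon(u)f_{e,u}$.  By
\eqref{eq:norm}, every value of $\xi$ is a unit vector, so
$\|\xi\|=1$.  Moreover, $\widehat\xi(u)=f_{e,u}$.  Since
\[
 U_{s_k,v_k(x)}(s_k^{-1}s_j,x)=\Phi_{s_j}(x),
\]
the event $\{U_{s_k,v_k(x)}\in\cU_k(\vartheta,b)\}$ is, up to a null
set, the same for every $k$.  It equals
$\{\Phi_{s_j}(x)=b_j\text{ for all }j\}$.  Thus \eqref{eq:norm} gives
\[
 \bigl\|(\pi(a)\xi)(\vartheta,\varepsilon,b)\bigr\|^p
 =L^m\,\PP\bigl(\Phi_{s_j}(x)=b_j\text{ for all }j\bigr).
\]
Summing over $b$ and averaging over $\vartheta$ and $\varepsilon$, we
obtain $\|\pi(a)\xi\|^p=L^m$.  This is the first estimate in
\eqref{eq:main}.

\smallskip
\emph{Step 4: reduction of the upper bound to pairs.}
Let $\sigma$ be a representation on $L_p(\mu)$, and let
$\xi:J\to L_p(\mu)$ have norm $1$.  For $g\in G$, $v\in V$, and
$u\in\cU_v$, define nonnegative functions
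\[
 F_{g,v}=\Bigl(\sum_{u\in\cU_v}
 |\sigma(g)\widehat\xi(u)|^2\Bigr)^{1/2},
 \qquad
 W_g(u)=F_{g,v}^{\,p/2-2}\,|\sigma(g)\widehat\xi(u)|^2.
\]
Then $\sum_{u\in\cU_v}W_g(u)=F_{g,v}^{p/2}$.  Put
\[
 E_k=\E_x\int F_{e,v_k(x)}^p\,d\mu.
\]
Bessel's inequality and Jensen's inequality give
$F_{e,v}^p\le\E_\varepsilon|\xi(v,\varepsilon)|^p$ pointwise.  Hence
\begin{equation}\label{eq:energy}
 \sum_{k=1}^LE_k\le L\|\xi\|^p=L.
\end{equation}

For $\vartheta\in\Theta$ and $b\in\cB^L$, write
\[
 t_k=\sum_{u\in\cU_k(\vartheta,b)}|\sigma(s_k)\widehat\xi(u)|^2,
 \qquad
 T_k(\vartheta,b)=\sum_{u\in\cU_k(\vartheta,b)}W_{s_k}(u).
\]
Since $t_k\le F_{s_k,v_k(x)}^2$ and $p\ge4$, we have
$t_k^{p/4}\le T_k(\vartheta,b)$.  We also use the elementary inequality
\[
 \Bigl(\sum_kt_k\Bigr)^{p/2}
 \le2^{p/2}\sum_kt_k^{p/2}+L^p\sum_{k<l}(t_kt_l)^{p/4}.
\]
To check it, let $t\ge t'$ be the two largest terms.  If $Lt'\le t$,
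then $\sum_kt_k\le2t$.  Otherwise,
$\sum_kt_k\le Lt\le L^{3/2}(tt')^{1/2}$.

Khintchine's inequality, with constant $\sqrt p$, applied pointwise to
\eqref{eq:matrix} now yields
\begin{equation}\label{eq:reduction}
 \|\sigma(a)\xi\|^p
 \le p^{p/2}\Bigl(2^{p/2}\sum_kN_{kk}+L^p\sum_{k<l}N_{kl}\Bigr),
\end{equation}
where
\[
 N_{kl}=\E_\vartheta\int\sum_b
 T_k(\vartheta,b)\,T_l(\vartheta,b)\,d\mu.
\]
For the diagonal terms, observe that
\[
 \sum_bT_k(\vartheta,b)^2
 \le\Bigl(\sum_bT_k(\vartheta,b)\Bigr)^2=F_{s_k,v_k(x)}^p.
\]
By Lemma~\ref{lem:lamperti}, the integral of $F_{g,v}^p$ does not
depend on $g$.  Therefore
\begin{equation}\label{eq:diagonal}
 N_{kk}\le E_k.
\end{equation}

\smallskip
\emph{Step 5: the off-diagonal terms.}
We claim that
\begin{equation}\label{eq:off-diagonal}
 N_{kl}\le2\gamma(E_k+E_l)
 \qquad(k<l).
\end{equation}
Fix $k<l$ and the coordinates $x_j$ with $j\ne k,l$.  The line
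$v_k(x)$ then depends only on $x_l$.  Since $n>2m$, the
$(k,l)$-component of any $u\in\cU_{v_k(x)}$ determines a row
$(x_l,R_u)$.  Likewise, $v_l(x)$ depends only on $x_k$, and the
$(k,l)$-component of any $u'\in\cU_{v_l(x)}$ determines a column
$(x_k,C_{u'})$.  For $g\in G$, define
\[
 \omega_g(x_l,R)=\sum_{\substack{u\in\cU_{v_k(x)}\\R_u=R}}W_g(u),
 \qquad
 \omega'_g(x_k,C)=\sum_{\substack{u'\in\cU_{v_l(x)}\\C_{u'}=C}}W_g(u').
\]
At each point of the measure space, these are elements of
$\R_+^{\cR}$ and $\R_+^{\cC}$, and
\begin{equation}\label{eq:M}
 M(\omega_e)^2=\E_{x_l}F_{e,v_k(x)}^p,
 \qquad
 M(\omega'_e)^2=\E_{x_k}F_{e,v_l(x)}^p.
\end{equation}

Fix $s_1,\ldots,s_L$ and put $s=s_k^{-1}s_l$.  Suppose that
$u\in\cU_k(\vartheta,b)$ and $u'\in\cU_l(\vartheta,b)$.  Then
\[
 u(e,x)=b_k=u'(s^{-1},x),
 \qquad
 u(s,x)=b_l=u'(e,x),
\]
so that $(x_l,R_u)\sim_s(x_k,C_{u'})$ by \eqref{eq:agree}.  A given
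pair $(u,u')$ arises from at most one $b$.  Hence \eqref{eq:split}
gives the pointwise estimate
\[
 \E_{x_k,x_l}\sum_bT_k(\vartheta,b)\,T_l(\vartheta,b)
 \le\Lambda_s(\omega_{s_k})+\Lambda'_s(\omega'_{s_l}).
\]

For fixed $s$, the quantity $\Lambda_s(\omega_g)$ is obtained by
applying to $(|\sigma(g)\widehat\xi(u)|)_{u\in\cU}$ a continuous
function which is homogeneous of degree $p$ and independent of $g$.
By Lemma~\ref{lem:lamperti}, its integral does not depend on $g$.  The
same is true of $\Lambda'_s(\omega'_g)$.  Consequently,
\[
 \E_{x_k,x_l}\int\sum_bT_k(\vartheta,b)\,T_l(\vartheta,b)\,d\mu
 \le\int\bigl(\Lambda_s(\omega_e)+\Lambda'_s(\omega'_e)\bigr)\,d\mu.
\]
Now average over $s_1,\ldots,s_L$.  The element $s$ has law $\nu$, so
by \eqref{eq:mean} the average of the right-hand side is at most
\[
 2\gamma\int\bigl(M(\omega_e)^2+M(\omega'_e)^2\bigr)\,d\mu.
\]
Using \eqref{eq:M} and averaging over the remaining coordinates of
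$x$, we obtain \eqref{eq:off-diagonal}.

It remains to insert \eqref{eq:diagonal} and \eqref{eq:off-diagonal}
into \eqref{eq:reduction}.  Together with \eqref{eq:energy} and
\eqref{eq:delta}, this gives
\[
 \|\sigma(a)\xi\|^p
 \le p^{p/2}\bigl(2^{p/2}+2\gamma L^{p+1}\bigr)\sum_kE_k
 \le p^{p/2}\bigl(2^{p/2}+1\bigr)L
 \le(4p)^{p/2}L.
\]
Since $\sigma$ and $\xi$ were arbitrary,
$\|a\|_{L_p}\le2\sqrt p\,L^{1/p}$, as required.
\end{proof}

\subsection{The characterizations of amenability}

\begin{proof}[Proof of Corollary~\ref{cor:subspace}]
Lemma~\ref{lem:amenable} shows that (1) implies (2).  Condition (2)
clearly implies (3), and it implies (4) with $C=1$ by
Lemma~\ref{lem:subquotient}.

Suppose that $G$ is not amenable.  For $L\ge2$, let $X_L,\pi_L$ and
$a_L$ be given by Theorem~\ref{thm:main}.  Since $p$ is even, $q=2$,
and $X_L$ is an $SL_p$-space by \eqref{eq:classes}.  So is the
$\ell_p$-sum of the spaces $X_L$.  The direct sum
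$\pi=\bigoplus_L\pi_L$ satisfies
\begin{equation}\label{eq:sum}
 \|\pi(a_L)\|_p\ge L^{2/p},
 \qquad
 \|a_L\|_{L_p}\le2\sqrt p\,L^{1/p}
 \qquad(L\ge2).
\end{equation}
Letting $L\to\infty$ shows that (4) fails.  By
Lemma~\ref{lem:subquotient}, it also shows that $\pi$ is not
isomorphic to a subquotient of any $L_p$-representation.  Thus (3)
fails as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subquotient}]
As before, Lemmas~\ref{lem:amenable} and~\ref{lem:subquotient} show
that (1) implies (2), and that (2) implies (3) and (4).  Suppose that
$G$ is not amenable.  If $p\ge4$, then $2\le q<p$, and the spaces
$X_L$ are $QSL_p$-spaces by \eqref{eq:classes}.  Their $\ell_p$-sum is
again a $QSL_p$-space, and \eqref{eq:sum} shows that (3) and (4) fail.

Finally, let $1<p\le4/3$, so that $p'=p/(p-1)\ge4$.  Let $\pi$ and
$a_L$ be as in \eqref{eq:sum} for the exponent $p'$.  The dual of a
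$QSL_{p'}$-space is a $QSL_p$-space, so the contragredient
representation $\pi^*(g)=\pi(g^{-1})^*$ acts on a $QSL_p$-space.  Let
$a_L^\vee$ be obtained from $a_L$ by transposing the matrix and
replacing each group element by its inverse.  For every representation
$\sigma$ we have $\sigma^*(a_L^\vee)=\sigma(a_L)^*$.  Moreover, every
$L_p$-representation is the contragredient of an
$L_{p'}$-representation.  Hence
\[
 \|\pi^*(a_L^\vee)\|_p\ge L^{2/p'},
 \qquad
 \|a_L^\vee\|_{L_p}\le2\sqrt{p'}\,L^{1/p'}.
\]
Letting $L\to\infty$ and using Lemma~\ref{lem:subquotient}, we
conclude that (3) and (4) fail in this case too.
\end{proof}

\end{document}
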